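\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ebar}{\overline{\mathbb{E}}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Err}{\mathcal{E}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gap}{Gap}
\DeclareMathOperator{\GFF}{GFF}

\title{Greedy Two-Choice Allocation Need Not Follow\\ the Gaussian Free Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Greedy allocation is considered on a regular graph with $n$ vertices. Each ball picks a uniformly random edge and joins the less loaded endpoint. Peres suggested that the gap between the largest and smallest loads agrees, up to a factor $\log n$, with the gap of the Gaussian free field on the graph.

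We disprove this for simple regular graphs of fixed degree. There are such graphs on which the equilibrium gap is at least of order $\sqrt n$ while the free field has gap $O(\sqrt{\log n})$, and others on which the gap has the largest possible order, $n$. It also follows that the upper bound $O(\Phi^{-1}\log n)$ of Peres, Talwar and Wieder is sharp up to its logarithm, throughout the range of the edge expansion $\Phi$. The proof studies one vertex attached to two cliques in a mean field model. Such a vertex turns fluctuations of the cliques into a systematic difference between their loads, and these differences add up across the graph.
\end{abstract}

\noindent\textbf{AMS subject classifications:} Primary 60K35; secondary 60J27, 68W20.\\
\textbf{Keywords:} Balanced Allocation, Mean Field Model, Gaussian Free Field, Externality.

\section{Introduction}
Suppose balls arrive one at a time at uniformly random edges of a regular graph. Each ball looks at the two endpoints of its edge and stays forever at the one holding fewer balls. Every vertex is offered balls at the same rate, and every decision favors the lighter vertex, so one expects the loads to differ only through random fluctuations. This process is called \emph{greedy graphical allocation}, and the difference between the largest and smallest loads is called the \emph{gap}. We show that the shape of the graph can make the greedy rule build up, and then maintain, a slope in the loads.

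\subsection{Motivation}
Graphical allocation models load balancing when a task can only be placed on servers that are near each other. The greedy rule is attractive there because it needs no dispatcher and no information beyond the two candidates. On expanders its gap is logarithmic in the number $n$ of vertices. On poorly expanding graphs much less is known.

If a ball preferred the lighter endpoint with a bias proportional to the load difference, the loads would obey a discrete heat equation with noise, whose equilibrium is approximately the Gaussian free field. Bansal and Feldheim \cite[Section 1]{BF} record the suggestion of Peres that the greedy rule behaves in the same way: up to a factor $\log n$, its gap on a graph should be that of the free field on the graph. Two questions arise. Does this hold for regular graphs of bounded degree? If not, how large can the gap be?

\subsection{Main Results}
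All the graphs constructed here are simple, connected and $d$-regular, where $d$ is a large constant that does not grow with $n$. For the process in equilibrium, we prove the following (Theorem \ref{thm:gap} and Corollary \ref{cor:main}):
\begin{itemize}
\item There are graphs on which the gap is $\Omega(\sqrt n)$, while the free field has gap $O(\sqrt{\log n})$. Thus the prediction fails by a polynomial factor.
\item There are graphs on which the gap is of order $n$. No regular graph of bounded degree has an expected gap of larger order.
\item For every order of the edge expansion $\Phi$ between $1/n$ and $1$, there are graphs on which the gap is $\Omega(1/\Phi)$.
\item There are graphs roughly isometric to a three-dimensional grid on which the gap is $\Omega(n^{1/3})$.
\end{itemize}
The graphs are made of cliques joined through \emph{relays}. A relay is a vertex with a quarter of its neighbors in one clique and the rest in another. The results rest on two facts about relays:
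\begin{itemize}
\item In a mean field model, corresponding to $d\to\infty$, the rate at which a relay transfers load between its cliques is not an odd function of their load difference (Theorem \ref{thm:asym}). As a result, for a suitable number of parallel relays, zero mean transfer requires a nonzero mean difference.
\item This difference persists for fixed large $d$, on average over the graph and uniformly in its size. Any profile that changes by one across each edge of a bounded degree graph can be imposed on the loads in this way (Theorem \ref{thm:profile}).
\end{itemize}

\subsection{Related Work}
Azar et al.\ \cite{ABKU} analyzed two-choice allocation on the complete graph, and Kenthapadi and Panigrahy \cite{KP} introduced the graphical version. Peres, Talwar and Wieder \cite{PTW} proved that the greedy gap on a regular graph is $O(\Phi^{-1}\log n)$ for any number of balls. For the cycle, Okechukwu \cite{Ok1} proved a lower bound of order $\sqrt n$, which is the free field order. The same paper reports an $O(n)$ upper bound for the cycle due to Olesker-Taylor, Sauerwald and Zanetti. A related process, in which the two endpoints average their loads, has gap of order $\sqrt n$ on the cycle; see Alistarh et al.\ \cite{ANS} and Kraizberg \cite{Kr}. We know of no earlier regular graphs of bounded degree on which the greedy gap was shown to exceed the free field prediction.

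Bansal and Feldheim \cite{BF} show that every allocation rule has gap $\Omega(d/\kappa)$, where $\kappa$ is the edge connectivity. When the degree is unbounded, this already separates the gap from the free field, for example on two large cliques joined by two edges. There is no such obstruction for bounded degree, where their nonlocal rule achieves a polylogarithmic gap on every connected regular graph; see also \cite{Ok2}. The large gaps found here are therefore caused by the greedy rule itself.

Our method follows the study of the supermarket game by Xu and Hajek \cite{XH}, which builds on the mean field analysis of \cite{VDK,Mitz,Graham}. They let one agent respond to a crowd described by a mean field equation, and determine the sign of an externality by monotone comparison. They then return to the finite system by combining propagation of chaos, attraction of the mean field equation, and tightness. Here the agent is a relay, and its externality is the load that it moves between two crowds. Two further difficulties appear. The mean field equation has a traveling wave in place of a fixed point, and the approximation must hold uniformly over arbitrarily many cliques.

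Several other ingredients have known sources. The rectification of noise by an asymmetric element is an old idea in physics \cite{Bri}. Traveling waves of monotone difference schemes go back to Jennings \cite{Jen}. The exponential potential in Lemma \ref{lem:drift} is adapted from \cite{PTW}, and comparing two gradient dynamics under a common noise is a technique of Funaki and Spohn \cite{FS}.

\subsection{Organization of the Paper}
Section \ref{sec:model} defines the process and the graphs. Section \ref{sec:mf} analyzes a relay in the mean field model, and Section \ref{sec:just} transfers the conclusion to finite degree. The lower bounds on the gap are derived in Section \ref{sec:gap}, and Section \ref{sec:concl} lists what remains open. The longer proofs of lemmas are collected in the Appendix.

\section{Model and Notation}\label{sec:model}
\subsection{Model}
Let $G$ be a simple connected $d$-regular graph with $n$ vertices. Balls arrive at the edges according to independent Poisson processes of rate $2/d$. Each joins the less loaded endpoint, with ties decided by a fair coin. The load $h_x$ of vertex $x$ thus increases by one at rate
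\begin{equation}\label{eq:rate}
\lambda_x=1+\frac1d\sum_{y\sim x}\sgn(h_y-h_x)\in[0,2].
\end{equation}
Let $\Gap=\max_xh_x-\min_xh_x$.

\begin{lemma}\label{lem:eq}
The load vector, taken modulo constants, converges in law to a unique stationary distribution. Under it, $\Gap$ has finite moments of all orders and $\E\Gap\le d(n-1)/2$.
\end{lemma}
\begin{proof}
Let $w$ be $h$ minus its average and let $\mathcal A$ be the generator. By \eqref{eq:rate},
\begin{equation}\label{eq:quad}
\mathcal A\|w\|_2^2=n-1-\frac2d\sum_{\{x,y\}\in E(G)}|h_x-h_y|.
\end{equation}
The sum is at least $\Gap\ge\|w\|_2/\sqrt n$. By concavity of the square root, the drift of $\|w\|_2$ is below a negative constant outside a finite set. Its jumps and jump rates are bounded, so $e^{\theta\|w\|_2}$ satisfies a geometric drift condition for small $\theta>0$. The flat state can be reached from any state by adding balls to least loaded vertices. This proves ergodicity and finiteness of moments. The bound on $\E\Gap$ follows because \eqref{eq:quad} has stationary mean zero.
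\end{proof}

The words ``in equilibrium'' refer to this distribution. The edge expansion is $\Phi(G)=\min|\partial S|/(d|S|)$, where the minimum is over $0<|S|\le n/2$ and $\partial S$ is the set of edges leaving $S$. Let $\mathcal R(G)$ be the largest effective resistance between two vertices when all edges have unit resistance. The Gaussian free field is the centered Gaussian vector $\varphi$, pinned at one vertex, for which $\E(\varphi_x-\varphi_y)^2$ is the effective resistance between $x$ and $y$. Its expected gap satisfies the Gaussian maximal inequality
\begin{equation}\label{eq:gff}
\GFF(G):=\E[\max\varphi-\min\varphi]\le2\sqrt{2\mathcal R(G)\log n}.
\end{equation}

\subsection{Graphs with Relays}\label{sec:graphs}
Fix $\Delta\ge2$. A \emph{base} is a finite connected graph $B$, with at least one edge and degrees at most $\Delta$, together with an integer function $\psi$ on its vertices that changes by exactly one across each edge. Orient each edge toward the smaller value of $\psi$, and replace it by a directed path of $\ell\ge2$ edges, called a \emph{chain}. The vertices and edges of the subdivided graph are called \emph{nodes} and \emph{links}. A link $e$ runs from its tail $e^-$ to its head $e^+$. For functions $z$ on nodes and $F$ on links, set
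\[
\nabla_ez=z_{e^-}-z_{e^+},\qquad(\dv F)_i=\sum_{e:\,e^+=i}F_e-\sum_{e:\,e^-=i}F_e,
\]
so that $\sum_iz_i(\dv F)_i=-\sum_eF_e\nabla_ez$. The function $\ell\psi$ extends to a function $\psi_\ell$ on nodes with $\nabla_e\psi_\ell=1$ for every link.

Let $N\ge1$ and $D=\Delta N$, and let $d\ge8(2D+1)$ be a multiple of $8$. The graph $G(B,\psi,\ell,N,d)$ has a clique $Q_i$ of $d+1$ vertices for each node $i$, and $N$ relays for each link. A relay $v$ of link $e$ is attached as follows. Delete a matching of $d/8$ edges from $Q_{e^-}$ and a matching of $3d/8$ edges from $Q_{e^+}$, and join $v$ to all endpoints of the deleted edges.

A clique meets at most $D$ relays, and its edges split into $d+1$ matchings of size $d/2$. We may therefore take the deleted matchings to be edge disjoint. The resulting graph is simple and $d$-regular. Each $Q_i$ remains connected, and hence so is the graph.

\emph{Block} $i$ consists of $Q_i$ and the relays of the links with head $i$. It has $m_i\in[d+1,d+1+D]$ vertices. Let $z_i$ be the average load of block $i$ and $y_i$ that of $Q_i$. The only edges between blocks join a relay to its tail clique. Define the \emph{current} on link $e$ by
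\[
J_e=\frac1d\sum_{v\text{ relay of }e}\ \sum_{x\in Q_{e^-},\,x\sim v}\sgn(h_x-h_v)\in[-N/4,N/4].
\]
Summing \eqref{eq:rate} over a block gives
\begin{equation}\label{eq:block}
m_i\bigl(z_i(t)-z_i(0)-t\bigr)=\int_0^t(\dv J(s))_i\,ds+\xi_i(t),
\end{equation}
where $\xi_i$ is a martingale with $\xi_i(0)=0$ and $|\E\xi_i(t)^2-m_it|\le Dt$.

\subsection{Notation}
For a probability law $\mu$ on $\Z$, let $r_\mu(k)=\mu([k,\infty))$ and
\[
a_\mu(k)=\sum_j\sgn(j-k)\mu(j)=r_\mu(k)+r_\mu(k+1)-1.
\]
The Wasserstein distance between $\mu$ and $\nu$ equals $\|r_\mu-r_\nu\|_1$. The total variation distance between the laws of $X$ and $X'$, with values in $[0,1]$, is written $d_{\rm TV}(X,X')$.

Positive constants $c,C$ may change from line to line. Before Section \ref{sec:gap} they depend only on $\Delta$, $N$ and their subscripts, and never on $d$, $\ell$ or the base. With the same convention, $\omega$ denotes a bounded nonincreasing function that tends to zero at infinity.

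\section{Relays in a Mean Field Model}\label{sec:mf}
This section studies one relay between two infinitely large cliques. The model is justified in Section \ref{sec:just}.

\subsection{Mean Field Model}
In a large clique with load distribution $\mu_t$, a vertex of load $k$ receives balls at rate $1+a_{\mu_t}(k)$. For $r_t=r_{\mu_t}$ this gives the mean field equation
\begin{equation}\label{eq:mf}
\frac{dr_t(k)}{dt}=r_t(k-1)^2-r_t(k)^2,\qquad k\in\Z.
\end{equation}
It is the equation of \cite{XH} with two samples per customer and no service. The rates are bounded and Lipschitz in $\mu_t$, so Picard iteration gives a unique solution from every initial law. The mean of $\mu_t$ grows at unit speed, since $a_\mu$ has mean zero under $\mu$.

We begin with two tools. A \emph{birth chain} is a Markov chain on $\Z$ that jumps from $k$ to $k+1$ at a deterministic rate $\lambda_t(k)\in[0,2]$.

\begin{definition}
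A birth chain $X$ is $R$-confined if $\E|X_0|\le R$, $\lambda_t(k)\ge5/4$ for $k\le t-R$, and $\lambda_t(k)\le3/4$ for $k\ge t+R$.
\end{definition}

\begin{lemma}\label{lem:birth}
Let $X$ and $X'$ be $R$-confined, with rates $\lambda$ and $\lambda'$.

\noindent(a) For all $t$ and $K$, $\Prob(|X_t-t|>K)\le\omega_R(K)$. If $X_0=0$, then $\E|X_t-t|\le C_R$.

\noindent(b) For $0\le s\le t$,
\[
d_{\rm TV}(X_t,X'_t)\le\omega_R(t-s)+\int_s^t\sup_k|\lambda_\tau(k)-\lambda'_\tau(k)|\,d\tau.
\]
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{app:birth}.
\end{proof}

The second tool keeps the loads of a clique together. Let $\phi(x)=\cosh(x/8)$ and $\Psi(\mu)=\E\phi(Y-Y')$, where $Y,Y'$ are independent with law $\mu$. The variance of $\mu$ is at most $64\Psi(\mu)$.

\begin{lemma}\label{lem:drift}
Suppose $\Psi=\Psi(\mu)<\infty$. Let $\Lambda\in[0,2]$ be a random variable such that $(Y,\Lambda)$ is independent of $Y'$ and $|\Lambda-1-a_\mu(Y)|\le1/8$. Then
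\[
2\E\bigl[\Lambda\{\phi(Y+1-Y')-\phi(Y-Y')\}\bigr]\le\sinh(1/8)\,(1-\Psi/4).
\]
\end{lemma}
\begin{proof}
Put $\alpha=1/8$ and $b(k)=\E\sinh\alpha(k-Y')$. The function $b$ is increasing, $\E b(Y)=0$, and $\E|b(Y)|\le\Psi$. The addition formula for $\cosh$ and the inequality $\cosh\alpha-1\le\frac\alpha2\sinh\alpha$ bound the left side by
\[
\sinh\alpha\,\bigl\{\Psi/4+2\E[\Lambda b(Y)]\bigr\}\le\sinh\alpha\,\bigl\{\Psi/2+2\E[a_\mu(Y)b(Y)]\bigr\}.
\]
By symmetrization and Jensen's inequality,
\[
2\E[a_\mu(Y)b(Y)]=-\E|b(Y)-b(Y')|\le-\E|b(Y)|.
\]
Choose $s$ with $\E e^{\alpha(Y-s)}=\E e^{-\alpha(Y-s)}=:A$. Then $\Psi=A^2$ and $b(k)=A\sinh\alpha(k-s)$, so $\E|b(Y)|\ge A(A-1)$. The last braces are therefore at most $\sqrt\Psi-\Psi/2\le1-\Psi/4$.
\end{proof}

The next lemma shows that a clique forgets everything except its average load.

\begin{lemma}\label{lem:wave}
There are laws $\gamma_z$, $z\in\R$, on $\Z$ with the following properties.

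\noindent(a) The path $t\mapsto\gamma_{z+t}$ solves \eqref{eq:mf}, and $\gamma_{z+1}(k+1)=\gamma_z(k)$. The law $\gamma_z$ has mean $z$ and variance at most $C$, and $\sum_ke^{z-k}\gamma_z(k)\le C$.

\noindent(b) Every $\gamma_z(k)$ is positive. The function $a_z(k):=a_{\gamma_z}(k)$ is strictly increasing and $2$-Lipschitz in $z$.

\noindent(c) If $\mu_t$ solves \eqref{eq:mf} and $\mu_0$ has mean $y$ and variance at most $\rho^2$, then $\|r_{\mu_t}-r_{\gamma_{y+t}}\|_1\le\omega_\rho(t)$.
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{app:wave}.
\end{proof}

\subsection{The Current through a Relay}
Suppose the head clique has law $\gamma_t$ and the tail clique has law $\gamma_{z+t}$. The load of the relay is then the birth chain $X^z$, started at zero, with rates
\[
\lambda^z_t(k)=1+\tfrac14a_{z+t}(k)+\tfrac34a_t(k).
\]
By Chebyshev's inequality, $a_t(k)\ge2/3$ when $t-k$ is large and $a_t(k)\le-2/3$ when $k-t$ is large. Hence $X^z$ is $R_0$-confined, with $R_0$ independent of $z$. Its expected contribution to the current is
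\[
g_t(z)=\tfrac14\E\,a_{z+t}(X^z_t).
\]

\begin{lemma}\label{lem:g}
As $T\to\infty$, $T^{-1}\int_0^Tg_t(z)\,dt$ converges uniformly in $z$ to a limit $g(z)$. The function $g$ is uniformly continuous and strictly increasing, $|g|\le1/4$, and
\begin{equation}\label{eq:sat}
|z|\,\bigl|g(z)-\tfrac14\sgn z\bigr|\le C.
\end{equation}
\end{lemma}
\begin{proof}
For an integer $m\ge0$, the chain $(X^z_{m+t}-m)_{t\ge0}$ has the same rates as $X^z$. Lemma \ref{lem:birth} therefore gives $|g_{m+t}(z)-g_t(z)|\le\omega(t)$ for all $m$ and $z$. This implies the uniform convergence. Each $g_t$ is Lipschitz in $z$, with a constant bounded on bounded time intervals, so $g$ is continuous.

If $Y$ has law $\gamma_{z+t}$ and is independent of $X^z_t$, then for $z\ne0$,
\[
|g_t(z)-\tfrac14\sgn z|\le\tfrac12\Prob\bigl(|Y-z-t|+|X^z_t-t|\ge|z|\bigr)\le C/|z|.
\]
This proves \eqref{eq:sat}, and uniform continuity follows.

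Since $\E X^z_T-T$ stays bounded, the expected rate of $X^z$ has time average one. Consequently
\begin{equation}\label{eq:other}
g(z)=-\lim_{T\to\infty}\frac3{4T}\int_0^T\E\,a_t(X^z_t)\,dt.
\end{equation}
Let $z<z'$. Drive both chains by one unit rate Poisson measure on $[0,\infty)\times[0,2]$, a chain jumping when the mark is below its rate. Then $X^z\le X^{z'}$, so $a_t(X^z_t)\ge a_t(X^{z'}_t)$.

Choose $K$ with $\Prob(|X^z_m-m|\le K)\ge1/2$ for every integer $m\ge0$. Given that $|X^z_m-m|\le K$, consider the event that $[m,m+1]$ contains exactly one point, at a time $t\le m+1/2$ and with a mark between $\lambda^z_t(X^z_m)$ and $\lambda^{z'}_t(X^z_m)$. By Lemma \ref{lem:wave}(a) and (b), its probability is bounded below uniformly in $m$. On this event, $X^{z'}_t>X^z_t=X^z_m$ throughout $[m+1/2,m+1]$. There $a_t(X^z_t)-a_t(X^{z'}_t)\ge\gamma_t(X^z_m)$, which is also bounded below. Now \eqref{eq:other} gives $g(z')>g(z)$.
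\end{proof}

\subsection{Asymmetry and Rectification}
We do not have a formula for $g$, but its two tails can be compared. The current falls short of its extreme value only when the relay reaches the level of the tail clique. Loads move upward by jumps, and for a relay pulled in either direction, lagging far behind turns out to be more likely than running equally far ahead.

\begin{theorem}\label{thm:asym}
For all positive integers $z$,
\[
\tfrac14-g(z)\le Ce^{-z}\qquad\text{and}\qquad\tfrac14+g(-z)\ge c\,z^{-3/2}e^{-0.92z}.
\]
In particular, $g$ is not odd.
\end{theorem}
\begin{proof}
For a large absolute constant $R$, we have $\lambda^z_t(k)\le0.55$ whenever $k\ge t+R$. Since $0.55(e-1)<0.95$, the drift of $e^{X^z_t-t}$ is at most $C-0.05\,e^{X^z_t-t}$. Thus $\E e^{X^z_t-t}\le C$. With $Y$ as in the previous proof, Lemma \ref{lem:wave}(a) gives
\[
\tfrac14-g_t(z)\le\tfrac12\Prob(X^z_t\ge Y)\le\tfrac12e^{-z}\,\E e^{X^z_t-t}\,\E e^{z+t-Y}\le Ce^{-z}.
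\]
Averaging over $t$ proves the first bound.

For the second bound, let $X=X^{-z}$. Enlarge $R$ so that, for all $s$, $\gamma_s((s-R,s+R))\ge0.99$ and $\Prob(X_s\le s+R)\ge1/2$. While $X_t\ge t-z+R$, the rate of $X$ is at most $1-0.98/4+3/4<1.51$.

Fix $s\ge0$, suppose $X_s\le s+R$, and let $\tau$ be the first time $t\ge s$ with $X_t\le t-z+R$. Until $\tau$, the jumps of $X$ are dominated by a Poisson process of rate $1.51$. If this process has exactly $z$ points in $[s,s+2z]$, then $\tau\le s+2z$. By Stirling's formula, that event has probability
\[
e^{-3.02z}\frac{(3.02z)^z}{z!}\ge c\,z^{-1/2}e^{-(2.02-\log3.02)z}\ge c\,z^{-1/2}e^{-0.92z}.
\]
With conditional probability at least $e^{-2(2R+1)}$, the chain does not jump in $(\tau,\tau+2R+1]$. During the last unit of that interval, $X_t\le t-z-R$, and so $a_{t-z}(X_t)\ge0$. Since $1+a_{t-z}$ is nonnegative everywhere,
\[
\int_s^{s+2z+2R+1}\bigl(\tfrac14+g_t(-z)\bigr)dt\ge c\,z^{-1/2}e^{-0.92z}.
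\]
Averaging over consecutive intervals proves the second bound. If $g$ were odd, the two left sides in the theorem would be equal, which is impossible for large $z$.
\end{proof}

Let $U(z)=\int_0^zg$. This function is strictly convex and grows linearly at both ends. If $J_e$ is replaced by $Ng(\nabla_ez)$ in \eqref{eq:block}, and $\xi_i$ by a Brownian motion, the difference across a single link has equilibrium density
\[
f(z)=\frac{e^{-2NU(z)}}{\int e^{-2NU}}.
\]
The current has mean zero under $f$. The difference itself need not.

\begin{corollary}\label{cor:N}
There is an integer $N\ge1$ for which $u:=\int zf(z)\,dz\ne0$.
\end{corollary}
\begin{proof}
Suppose not. The image of the finite signed measure $ze^{-2U(z)}dz$ under the bounded map $z\mapsto e^{-2U(z)}$ then has all its moments equal to zero. By the Weierstrass approximation theorem, this image vanishes. Integrating $s^{-1}\mathbf 1\{s\ge e^{-2v}\}$ against it gives $\int_{\{U\le v\}}z\,dz=0$ for every $v$. Each sublevel set with $v>\min U$ is an interval, and must therefore be symmetric about zero. Hence $U$ is even and $g$ is odd, contrary to Theorem \ref{thm:asym}.
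\end{proof}

From now on, $N$, $f$ and $u$ are fixed as in Corollary \ref{cor:N}.

\section{Justification of the Mean Field Model}\label{sec:just}
This section concerns the greedy process on the graphs of Section \ref{sec:graphs}. We first show that the current on a link can be replaced by $Ng(\nabla_ez)$. We then compare the block averages with a diffusion whose equilibrium is explicit.

\subsection{Tightness and Propagation of Chaos}
Let $\hat\mu^S$ be the empirical law of the loads on a set $S$. At most $D$ edges at a vertex $x\in Q_i$ have been rewired, so
\begin{equation}\label{eq:approx}
\bigl|\lambda_x-1-a_{\hat\mu^{Q_i}}(h_x)\bigr|\le(2D+1)/d\le1/8.
\end{equation}
Define the spread $\sigma_i$ of block $i$ by
\[
\sigma_i^2=\frac1{d+1}\sum_{x\in Q_i}(h_x-y_i)^2+\sum_{v\text{ relay in block }i}(h_v-y_i)^2.
\]
Note that $|z_i-y_i|\le C\sigma_i/d$.

\begin{lemma}\label{lem:tight}
For $d\ge C$, every block satisfies $\E\sigma_i^2\le C$ in equilibrium.
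\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:drift} with $(Y,\Lambda)=(h_x,\lambda_x)$ for a uniform vertex $x\in Q_i$. The left side there exceeds the drift of $\Psi(\hat\mu^{Q_i})$ by a nonnegative diagonal term. Starting from the empty state, we get $\E\Psi(\hat\mu^{Q_i})\le4$ at all times. By Fatou's lemma, the variance $V$ of $\hat\mu^{Q_i}$ has equilibrium mean at most $256$.

Let $v$ be a relay in block $i$, and put $w=h_v-y_i$. Three quarters of its neighbors lie in $Q_i$, so for $w\ne0$, Chebyshev's inequality gives
\[
\sgn(w)(\lambda_v-1)\le\tfrac14-\tfrac34+\tfrac2d\#\{x\in Q_i:|h_x-y_i|\ge|w|\}\le-\tfrac12+4V/w^2.
\]
By \eqref{eq:approx}, the drift of $y_i$ is within $C/d$ of one. Taylor's formula now yields
\[
\mathcal A|w|^3\le-(\tfrac32-C/d)w^2+12V+C(1+|w|)\le-w^2+12V+C.
\]
The left side has stationary mean zero, so $\E w^2\le C$.
\end{proof}

For $T>0$, define the following function of the initial state:
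\[
\Err_e=\E\Bigl[\frac1T\int_0^TJ_e(t)\,dt\Bigm|h(0)\Bigr]-Ng(\nabla_ez(0)).
\]
It satisfies $|\Err_e|\le N/2$. Part (b) of the next lemma is needed because $\Err_e$ will be multiplied by unbounded differences.

\begin{lemma}\label{lem:avg}
The following statements hold uniformly in the base, $\ell$ and $e$.

\noindent(a) For all $\rho,\epsilon>0$ there are $T$ and $d_0$ such that $|\Err_e|\le\epsilon$ whenever $d\ge d_0$ and $\sigma_{e^-}(0),\sigma_{e^+}(0)\le\rho$.

\noindent(b) For all $\epsilon>0$ there are $T$ and $d_0$ such that, for $d\ge d_0$ and in equilibrium,
\[
\E|\Err_e|\le\epsilon,\qquad\E|\Err_e\nabla_ez|\le\epsilon\,(1+\E|\nabla_ez|).
\]
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{app:avg}.
\end{proof}

\subsection{Comparison with a Diffusion}
Let $W_i$ be independent standard Brownian motions indexed by the nodes, and consider
\begin{equation}\label{eq:sde}
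m_i\,d\zeta_i=N\bigl(\dv g(\nabla\zeta)\bigr)_i\,dt+\sqrt{m_i}\,dW_i.
\end{equation}
The drift is minus the gradient of the convex function $N\sum_eU(\nabla_e\zeta)$, and it is bounded and continuous. So \eqref{eq:sde} has a unique strong solution. Modulo constants, it is reversible for the \emph{Gibbs law}, whose density is proportional to $\prod_ef(\nabla_e\zeta)$.

If $B$ is a tree, the differences $\nabla_e\zeta$ are independent with density $f$ under this law. For other bases, the constraints imposed by cycles become negligible when the chains are long.

\begin{lemma}\label{lem:gibbs}
Let $\theta:\R\to\R$ be measurable with at most linear growth. Under the Gibbs law, as $\ell\to\infty$ and uniformly in the base,
\[
\frac1{|E(B)|}\sum_{\text{chains }\Gamma}\E\Bigl|\frac1\ell\sum_{e\in\Gamma}\theta(\nabla_e\zeta)-\int\theta f\Bigr|\longrightarrow0.
\]
\end{lemma}
\begin{proof}
The proof is given in Appendix \ref{app:gibbs}.
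\end{proof}

We can now show that the block averages follow the profile $u\psi_\ell$.

\begin{theorem}\label{thm:profile}
For all $\Delta\ge2$ and $\epsilon_0>0$ there are $d_0$ and $\ell_0$ with the following property. For every multiple $d\ge d_0$ of $8$, every $\ell\ge\ell_0$, and every base with degrees at most $\Delta$, the greedy process on $G(B,\psi,\ell,N,d)$ satisfies, in equilibrium,
\begin{equation}\label{eq:profile}
\frac1{\ell\,|E(B)|}\sum_{(i,j)\in E(B)}\E\,|z_i-z_j-u\ell|\le\epsilon_0,
\end{equation}
where each edge is written so that $\psi(i)=\psi(j)+1$.
\end{theorem}
\begin{proof}
It suffices to show that the left side tends to zero along any sequence of graphs with $d\to\infty$ and $\ell\to\infty$. All limits below are taken along this sequence, with $T$ fixed. Let $\Ebar$ denote expectation with an independent uniformly random link $e$, and write $\eta=\nabla_ez$, $\eta'=\nabla_e\zeta$ and $\Err=\Err_e$. By connectivity, the number of nodes is at most $1+1/\ell$ times the number of links. By Lemma \ref{lem:gibbs}, $\eta'$ converges in law to the density $f$ and is uniformly integrable.

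For a function $\delta$ on nodes, let $\mathcal V(\delta)=\min_{s\in\R}\sum_im_i(\delta_i-s)^2$. Suppose that
\[
m_i(\tilde\delta_i-\delta_i)=(\dv F)_i+\beta_i,\qquad\E[\beta_i\mid\delta]=0,
\]
and that $\mathcal V(\delta)$, $F_e^2$ and $\beta_i^2$ are integrable. Using the minimizer for $\delta$ as a trial value for $\tilde\delta$, and expanding the square, we get
\begin{equation}\label{eq:V}
\E\mathcal V(\tilde\delta)-\E\mathcal V(\delta)\le-2\sum_e\E[F_e\nabla_e\delta]+\sum_i\frac{\E\bigl((\dv F)_i+\beta_i\bigr)^2}{m_i}.
\end{equation}
This inequality is used twice.

\smallskip
\textbf{Step 1.} We bound an energy of the greedy process. Fix $\epsilon>0$ and take $T$ from Lemma \ref{lem:avg}(b). Apply \eqref{eq:V} to $\delta=z(0)-u\psi_\ell$ and $\tilde\delta=z(T)-T-u\psi_\ell$, using \eqref{eq:block}. The left side vanishes by stationarity, and each term of the last sum equals $T+o(1)$, uniformly in $i$. With $\chi(x)=2N(x-u)g(x)$, this gives
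\[
\Ebar\chi(\eta)\le1+o(1)+2\Ebar|(\eta-u)\Err|\le1+o(1)+2\epsilon\bigl(1+|u|+\Ebar|\eta|\bigr).
\]
By \eqref{eq:sat}, $\chi(x)\ge N|x|/4-C$. Taking $\epsilon$ small shows that $\Ebar|\eta|$ is bounded along the sequence. Letting $\epsilon\downarrow0$ then gives
\begin{equation}\label{eq:energy}
\limsup\Ebar\chi(\eta)\le1=\int\chi f,
\end{equation}
where the equality follows from $f'=-2Ngf$ by integration by parts.

\smallskip
\textbf{Step 2.} We couple the greedy process with \eqref{eq:sde}. Fix $\epsilon$ and $T$ as before, and start the two processes independently in their equilibria.

Let $\Pi_{i,p}$ count the balls arriving during $(pT,(p+1)T]$ at edges inside block $i$. These counts are independent Poisson variables, with means within $CT$ of $m_iT$. Couple the increment of $W_i$ over this interval with $\Pi_{i,p}$ by the quantile coupling, independently for all $i$ and $p$, and fill in $W_i$ with independent Brownian bridges. Given the past at time $pT$, each process still evolves according to its own law.

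The central limit theorem holds here with convergence of second moments. So $\Pi_{i,p}-\E\Pi_{i,p}$ differs from the increment of $\sqrt{m_i}W_i$ by a variable with second moment $o(d)$. The edges leaving the block contribute a martingale increment of variance at most $CT$ to $\xi_i$. Hence the increment $\beta_i$ of $\xi_i-\sqrt{m_i}W_i$ has conditional mean zero and second moment $o(d)$, uniformly in $i$ and $p$.

Let $\delta^p=z(pT)-pT-\zeta(pT)$. Apply \eqref{eq:V} to $\delta^p$ and $\delta^{p+1}$, with
\[
F_e=\int_{pT}^{(p+1)T}\bigl(J_e(t)-Ng(\nabla_e\zeta(t))\bigr)dt.
\]
Each term of the last sum in \eqref{eq:V} is now $o(1)$. From any state, $\nabla_e\zeta$ moves by at most $C_Td^{-1/2}$ in mean during time $T$. Since $g$ is bounded and uniformly continuous, the conditional mean of $F_e/T$ is
\[
Ng(\nabla_ez)-Ng(\nabla_e\zeta)+\Err_e+o(1),
\]
where everything is evaluated at time $pT$ and the $o(1)$ is uniform.

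The numbers $\E\mathcal V(\delta^p)$ are finite and nonnegative. For some $p$, therefore, the left side of \eqref{eq:V} is at least $-2\epsilon T$ times the number of links. At that time both processes have their equilibrium laws, and
\[
N\Ebar\bigl[(\eta-\eta')(g(\eta)-g(\eta'))\bigr]\le\epsilon+\Ebar|\eta\Err|+\Ebar|\eta'\Err|+o(1).
\]
Here $\Ebar|\eta\Err|\le\epsilon(1+\Ebar|\eta|)$, and for every $K$,
\[
\Ebar|\eta'\Err|\le K\epsilon+\tfrac N2\Ebar(|\eta'|-K)^+.
\]
Choose $K$ large and then $\epsilon$ small. A diagonal argument yields couplings of the two equilibria for which
\begin{equation}\label{eq:diss}
\Ebar\bigl[(\eta-\eta')(g(\eta)-g(\eta'))\bigr]\longrightarrow0.
\end{equation}

\smallskip
\textbf{Step 3.} The function $g$ is continuous and strictly increasing, and $\eta'$ is tight. Thus \eqref{eq:diss} implies that $\eta-\eta'\to0$ in probability, and $\eta$ converges in law to $f$. Since $\chi$ is continuous and bounded below, \eqref{eq:energy} implies that $\chi(\eta)$ is uniformly integrable. The same then holds for $\eta$, and so $\Ebar|\eta-\eta'|\to0$. The left side of \eqref{eq:profile} is at most $\Ebar|\eta-\eta'|$ plus the expression in Lemma \ref{lem:gibbs} with $\theta(x)=x$. Both tend to zero.
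\end{proof}

\section{The Gap for Fixed Degree}\label{sec:gap}
We now fix $d$ and $\ell$ and let the base grow. In this section, constants may depend on $d$ and $\ell$.

\begin{theorem}\label{thm:gap}
For every sufficiently large multiple $d$ of $8$, there are $c,C>0$ such that the following holds for all integers $L\ge2$.

\noindent(a) For each integer $M\ge1$ there is a simple connected $d$-regular graph with
\[
cLM\le n\le CLM,\qquad c/L\le\Phi\le C/L,\qquad\mathcal R\le C(1+L/M),
\]
on which $\Prob(\Gap\ge cL)\ge0.99$ in equilibrium.

\noindent(b) There is a simple connected $d$-regular graph with $cL^3\le n\le CL^3$ and $\mathcal R\le C$ on which the same bound holds. It is roughly isometric to the grid $\{1,\dots,L\}^3$, with constants independent of $L$.
\end{theorem}
\begin{proof}
Take $\Delta=6$ and $\epsilon_0=|u|/1200$, and fix $d$ and $\ell$ as in Theorem \ref{thm:profile}. Let $H$ be a connected bipartite graph with degrees at most four, and let $B$ be the Cartesian product of the path $\{1,\dots,L\}$ with $H$. Set $\psi(k,b)=k$ or $k+1$ according to the side of $H$ containing $b$.

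Call $\{1,\dots,L\}\times\{b\}$ a row. The rows contain at least one sixth of the edges of $B$. By \eqref{eq:profile}, some row $b$ satisfies
\[
\E\bigl|z_{(L,b)}-z_{(1,b)}-(L-1)u\ell\bigr|\le6\epsilon_0(L-1)\ell=(L-1)|u|\ell/200.
\]
The gap is at least the absolute difference of any two block averages. Markov's inequality gives $\Prob(\Gap\ge(L-1)|u|\ell/2)\ge0.99$.

It remains to check the geometry. For each vertex $i$ of $B$, form a cell from block $i$ and the blocks interior to the chains leaving $i$. The cells partition $G$ into connected sets of bounded size, and two cells are adjacent exactly when the corresponding vertices of $B$ are. Hence $n$ is comparable to $L|H|$, and $G$ is roughly isometric to $B$.

Choose one vertex in each cell. A flow on $B$ can be routed between these vertices along paths of bounded length, each edge of $G$ lying on at most $\Delta$ paths. Thomson's principle \cite[Chapter 2]{LP} gives $\mathcal R(G)\le C(1+\mathcal R(B))$. For (b), take $H=\{1,\dots,L\}^2$ and use the standard fact that effective resistances in three-dimensional cubes are bounded \cite[Chapter 2]{LP}.

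For (a), take $H$ to be a cubic bipartite expander with between $M$ and $CM$ vertices. Such graphs exist, with edge expansion and Laplacian spectral gap bounded below \cite{HLW}. By the spectral gap, a unit flow can be spread from one vertex uniformly over its copy of $H$ with bounded energy. It can then be carried along the rows with energy at most $L/M$, and collected at any target. Thus $\mathcal R(B)\le C(1+L/M)$.

Cutting all rows in the middle shows that $\Phi(G)\le C/L$. For the converse, let $S'$ be a set of vertices of $B$, and let $(k,b)$ and $(k',b')$ be independent uniform vertices. Compare each of them with $(k',b)$. The probability that $S'$ separates $(k,b)$ from $(k',b')$ is then at most $|\partial S'|/|H|+C|\partial S'|/(L|H|)$. It follows that
\[
\min(|S'|,|V(B)\setminus S'|)\le CL|\partial S'|.
\]
Given $S\subset V(G)$, let $S'$ index the cells contained in $S$. At most $|\partial S|$ cells are split by $S$, so $|\partial S'|\le(1+\Delta)|\partial S|$. Consequently
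\[
\min(|S|,n-|S|)\le C\bigl(\min(|S'|,|V(B)\setminus S'|)+|\partial S|\bigr)\le CL|\partial S|,
\]
which proves $\Phi(G)\ge c/L$.
\end{proof}

\begin{corollary}\label{cor:main}
For each such $d$, there are arbitrarily large simple connected $d$-regular graphs with
\[
\E\Gap\ge c\sqrt n\qquad\text{and}\qquad\GFF(G)\le C\sqrt{\log n}.
\]
There are also arbitrarily large ones with $cn\le\E\Gap\le dn/2$.
\end{corollary}
\begin{proof}
Take $M=L$ in Theorem \ref{thm:gap}(a) and apply \eqref{eq:gff}. For the second statement, take $M=1$ and apply Lemma \ref{lem:eq}.
\end{proof}

\begin{remark}
The lower bounds in Corollary \ref{cor:main} also hold after any sufficiently large fixed number of balls, starting from the empty state. The total arrival rate is constant, so the chain indexed by the number of balls has the same stationary law. Its period is $n$, and the average of its laws over $n$ consecutive steps converges to that law. Within $n$ steps the gap changes by at most the largest number of balls offered to one vertex, which has mean $O(\log n)$.
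\end{remark}

\section{Conclusions}\label{sec:concl}
Effective resistances do not control the greedy gap, even on regular graphs of bounded degree. For general graphs of this kind, the expansion bound of \cite{PTW} can be improved by at most its logarithmic factor. The reason is that greedy decisions respond to the signs of load differences, and balancing those signs on average does not balance the differences themselves.

The argument has several limits. It gives no explicit value of $N$ or $d$, and does not cover cubic graphs. It does not decide whether the logarithm in the expansion bound is needed when $\Phi$ is small. Finally, the large gap comes from the mean load profile, which is constant on a vertex transitive graph. Our results therefore say nothing against the free field prediction for cycles and tori, or for fluctuations about the mean profile.

\appendix
\section{Additional Proofs}

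\subsection{Proof of Lemma \ref{lem:birth}}\label{app:birth}
Let $\vartheta(x)=e^{x/5}+e^{-x/5}$. Since
\[
\tfrac34(e^{1/5}-1)<\tfrac15<\tfrac54(1-e^{-1/5}),
\]
the drift of $\vartheta(X_t-t)$ is at most $C_R-c\,\vartheta(X_t-t)$. Therefore
\begin{equation}\label{eq:lyap}
\E[\vartheta(X_t-t)\mid X_s]\le e^{-c(t-s)}\vartheta(X_s-s)+C_R.
\end{equation}
Part (a) follows from \eqref{eq:lyap} and $\Prob(|X_0|>K/2)\le2R/K$.

Next consider two independent chains with the same rates, started at time $s$ within distance $K$ of $s$. Let $q(K,\tau)$ be the supremum of the probability that they have not met by time $s+\tau$. The supremum is over $s$, the starting points, and all rates allowed for an $R$-confined chain. Set $q=\sup_K\lim_{\tau\to\infty}q(K,\tau)$.

By \eqref{eq:lyap}, there are $K_1=K_1(R)$ and $\tau_1=\tau_1(K,R)$ such that, with probability at least $1/2$, both chains are within $K_1$ of $s_1=s+\tau_1$ at time $s_1$. Let $s_2=s_1+K_1+R+1$. With probability at least $e^{-2(s_2-s_1)}$, the upper chain does not move during $[s_1,s_2]$. During $[s_2-1,s_2]$ the rate is at least $5/4$ at every site up to $s_1+K_1$. So the lower chain reaches the upper one with probability bounded below in terms of $R$.

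The chains thus meet by time $s_2$ with probability at least some $p=p(R)>0$. The probability that either is farther than $K'$ from $s_2$ at that time tends to zero as $K'\to\infty$, uniformly for fixed $K$. The Markov property gives $q\le(1-p)q$, so $q=0$.

To prove (b), let $X''$ agree with $X'$ until time $s$ and use the rates $\lambda$ afterward. It can be coupled with $X'$ so that they differ at time $t$ with probability at most the integral in (b). Part (a) at time $s$, together with $q=0$, gives $d_{\rm TV}(X_t,X''_t)\le\omega_R(t-s)$.

\subsection{Proof of Lemma \ref{lem:wave}}\label{app:wave}
Let $\mu^0_t$ be the solution of \eqref{eq:mf} started from the point mass at zero, and let $Y^0$ be the birth chain with these marginals and rates $1+a_{\mu^0_t}$. It is dominated by a Poisson process, so its exponential moments are finite. Lemma \ref{lem:drift} with $\Lambda=1+a_\mu(Y)$ shows that $\Psi(\mu^0_t)\le4$ for all $t$. Hence $\mu^0_t$ has mean $t$ and bounded variance.

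It follows that the rate of $Y^0$ is at least $1.9$ when $Y^0_t\le t-C$. Since $1.9(1-e^{-1})>1.2$, the drift of $e^{t-Y^0_t}$ is at most $C-0.2\,e^{t-Y^0_t}$. Thus
\begin{equation}\label{eq:lowtail}
\sup_t\E e^{t-Y^0_t}<\infty.
\end{equation}

Let $r$ and $r'$ be two solutions with finite first moments. Their difference $w=r-r'$ satisfies
\[
\frac{dw_t(k)}{dt}=b_t(k-1)w_t(k-1)-b_t(k)w_t(k),\qquad b_t=r_t+r'_t\in[0,2].
\]
This is the forward equation of a birth chain with rates $b$, so $\|w_t\|_1$ is nonincreasing. Comparison with $\mu^0$ shows that every solution with initial second moment at most $\rho^2$ satisfies $\sum_k|k-t|\mu_t(k)\le C_\rho$.

Now suppose that both initial second moments are at most $\rho^2$ and that the initial means agree. We claim that
\begin{equation}\label{eq:contract}
\|r_t-r'_t\|_1\le\omega_\rho(t).
\end{equation}
By the preceding bound and Markov's inequality, $b$ satisfies the two confinement inequalities with $R=C_\rho$. The positive and negative parts of $w_0$ have a common mass $m\le C_\rho$, and $\sum_k|k||w_0(k)|\le2\rho^2$. Fix $\epsilon>0$. If $m\le\epsilon$, then $\|w_t\|_1\le2\epsilon$ for all $t$. Otherwise, the laws $w_0^\pm/m$ have first absolute moments at most $2\rho^2/\epsilon$. Lemma \ref{lem:birth}(b), applied to the chains started from these laws, gives $\|w_t\|_1\le\omega_{\rho,\epsilon}(t)$. This proves \eqref{eq:contract}.

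For each integer $j\ge0$, the laws of $Y^0_{j+t}-j$ form a solution with initial mean zero and bounded second moment. By \eqref{eq:contract}, for each $z\in\R$ the laws of $Y^0_{j+z}-j$ are Cauchy in the Wasserstein distance as $j\to\infty$. Let $\gamma_z$ be their limit. Part (a) follows from the contraction of the flow, Fatou's lemma and \eqref{eq:lowtail}. Part (c) is \eqref{eq:contract} after a shift by $\lfloor y\rfloor$.

For (b), suppose $\gamma_s(k)>0$. The rates are at most two, and the rate at an occupied site is positive. So $\gamma_t(k')>0$ for all $t>s$ and $k'\ge k$. Choose $k_0$ with $\gamma_z(k_0)>0$, and apply this to $\gamma_{z-j}(k_0-j)>0$ for every $j\ge1$. This shows that $\gamma_z$ has full support. By \eqref{eq:mf}, the derivative of $r_{\gamma_z}(k)$ in $z$ lies in $(0,1]$, which proves the rest of (b).

\subsection{Proof of Lemma \ref{lem:avg}}\label{app:avg}
\textbf{Step 1.} We approximate the loads in a clique $Q=Q_i$, starting from a fixed state. Let $\mu_t$ solve \eqref{eq:mf} from $\hat\mu^Q_0$. For $S\subseteq Q$ with $|S|\ge d/4$, let $\mu^S_t$ be the law of the birth chain with rates $1+a_{\mu_t}$ started from $\hat\mu^S_0$. In particular, $\mu^Q_t=\mu_t$. Write $r^S$ and $\hat r^S$ for the tail functions of $\mu^S$ and $\hat\mu^S$. Then
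\[
\frac{dr^S_t(k)}{dt}=\bigl(r^S_t(k-1)-r^S_t(k)\bigr)\bigl(r^Q_t(k-1)+r^Q_t(k)\bigr).
\]
By \eqref{eq:approx}, $\hat r^S$ satisfies the same equation, with $\hat r^Q$ in place of $r^Q$, up to a martingale and a drift of $\ell^1$ norm at most $C/d$. Each jump changes one coordinate by $1/|S|$, and jumps occur at rate at most $2|S|$. The expected squared $\ell^2$ norm of the martingale is therefore at most $8t/d$. So for $t\le T$, the error $\varepsilon_S(t)=\E\|\hat r^S_t-r^S_t\|_2$ satisfies
\[
\varepsilon_S(t)\le C_Td^{-1/2}+\int_0^t\bigl(4\varepsilon_S(s)+2\varepsilon_Q(s)\bigr)ds.
\]
Gronwall's inequality, applied first with $S=Q$, gives
\begin{equation}\label{eq:chaos}
\E\sup_k\bigl|a_{\hat\mu^S_t}(k)-a_{\mu^S_t}(k)\bigr|\le C_Td^{-1/2},\qquad t\le T,
\end{equation}
uniformly in the initial state.

Suppose also that $\sigma_i(0)\le\rho$, and write $y=y_i(0)$. By Lemma \ref{lem:wave}(a) and (c), after a shift by $\lfloor y\rfloor$ the chains defining $\mu^S$ and $\mu^Q$ are $C_\rho$-confined. They have the same rates. Lemmas \ref{lem:birth} and \ref{lem:wave}(c) show that $\mu^S_t$ is tight around $y+t$, uniformly for fixed $\rho$, and that
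\begin{equation}\label{eq:relax}
\sup_k\bigl|a_{\mu^S_t}(k)-a_{y+t}(k)\bigr|\le\omega_\rho(t).
\end{equation}

\smallskip
\textbf{Step 2.} We prove (a). Let $v$ be a relay of $e$, with neighbor sets $S^\pm\subset Q_{e^\pm}$, and let $y^\pm=y_{e^\pm}(0)$. Shift all loads by an integer so that $y^+\in[0,1)$, and put $z=y^--y^+$. Let $X$ be the birth chain started at $h_v(0)$ with rates
\[
1+\tfrac14a_{\mu^{S^-}_t}(k)+\tfrac34a_{\mu^{S^+}_t}(k).
\]
The true rate of $v$ has the same form, with empirical laws. By \eqref{eq:chaos}, $h_v$ and $X$ can be coupled to agree on $[0,T]$ except with probability $C_Td^{-1/2}$. The expected contribution of $v$ to $J_e(t)$ is thus within $C_Td^{-1/2}$ of $\frac14\E\,a_{\mu^{S^-}_t}(X_t)$.

The tightness of $\mu^{S^+}_t$ makes $X$ a $C_\rho$-confined chain, whatever the value of $z$. By \eqref{eq:relax}, its rates are within $\omega_\rho(t)$ of those of the confined chain $(X^z_{y^++t})_{t\ge0}$. Apply Lemma \ref{lem:birth}(b), first letting $t\to\infty$ with $t-s$ fixed and then letting $t-s\to\infty$. Together with \eqref{eq:relax}, this gives
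\[
\bigl|\tfrac14\E\,a_{\mu^{S^-}_t}(X_t)-g_{y^++t}(z)\bigr|\le\omega_\rho(t).
\]
Average over $[0,T]$, use the uniform convergence in Lemma \ref{lem:g}, and sum over the $N$ relays. We obtain
\[
|\Err_e|\le\omega_\rho(T)+C_Td^{-1/2}+N|g(z)-g(\nabla_ez(0))|.
\]
Here $|z-\nabla_ez(0)|\le C\rho/d$, and $g$ is uniformly continuous. Choosing first $T$ and then $d_0$ proves (a).

\smallskip
\textbf{Step 3.} We prove (b). Write $\eta_t=\nabla_ez(t)$. If an edge $xv$ counted in $J_e(t)$ has $\sgn(h_x(t)-h_v(t))\ne\sgn\eta_0$, then
\[
|\eta_0|\le|h_x(t)-z_{e^-}(t)|+|h_v(t)-z_{e^+}(t)|+|\eta_t-\eta_0|.
\]
Averaging over these edges gives
\[
|\eta_0|\,\bigl|J_e(t)-\tfrac N4\sgn\eta_0\bigr|\le C\bigl(\sigma_{e^-}(t)+\sigma_{e^+}(t)+|\eta_t-\eta_0|\bigr).
\]
By \eqref{eq:block}, $\E(\eta_t-\eta_0)^2\le C_T/d\le1$ for $t\le T$ and $d$ large in terms of $T$. Lemma \ref{lem:tight}, \eqref{eq:sat} and Jensen's inequality then give $\E(\eta_0\Err_e)^2\le C$, with $C$ independent of $T$.

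The event that $\sigma_{e^-}(0)>\rho$ or $\sigma_{e^+}(0)>\rho$ has probability at most $C/\rho^2$. Use (a), with $\epsilon/2$, outside this event, and the Cauchy--Schwarz inequality on it. This yields
\[
\E|\Err_e|\le\epsilon/2+C/\rho^2,\qquad\E|\eta_0\Err_e|\le(\epsilon/2)\E|\eta_0|+C/\rho.
\]
Choosing $\rho$, then $T$, and then $d_0$ completes the proof.

\subsection{Proof of Lemma \ref{lem:gibbs}}\label{app:gibbs}
Let $p=|E(B)|$. Fix a vertex $o$ of $B$ and pin $\zeta_o=u\ell\psi(o)$. Integrating out the interior nodes of the chains, the normalizing constant of the Gibbs law is
\[
Z=\int\prod_{(i,j)\in E(B)}f^{*\ell}(\zeta_i-\zeta_j)\prod_{i\in V(B)\setminus\{o\}}d\zeta_i.
\]
For a bounded density with finite variance, the densities of the standardized sums converge uniformly to the normal density \cite[Chapter VII]{Pet}. Hence $f^{*\ell}\ge c/\sqrt\ell$ on $[u\ell-1,u\ell+1]$ for large $\ell$. Restricting the integral to $|\zeta_i-u\ell\psi(i)|\le1/2$ gives $Z\ge(c/\sqrt\ell)^p$.

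The first $\ell-1$ links of all the chains form a forest. Extend it to a spanning tree of the subdivided graph, which omits at most $p$ links. The differences along this tree are coordinates with unit Jacobian. With respect to the product of copies of $f$, their joint law has density at most
\[
\max(1,\|f\|_\infty)^p/Z\le(C\sqrt\ell)^p.
\]
Let $\Xi$ be the sum over chains of $\bigl|\sum_e(\theta(\nabla_e\zeta)-\int\theta f)\bigr|$, where the inner sum is over the first $\ell-1$ links of the chain. The density $f$ has exponential tails, so under the product law $e^{\Xi/\sqrt\ell}$ has mean at most $C_\theta^p$ for large $\ell$. Under the Gibbs law, Jensen's inequality gives
\[
\exp(\E\Xi/\sqrt\ell)\le\E e^{\Xi/\sqrt\ell}\le(C_\theta\sqrt\ell)^p,
\qquad\text{so}\qquad\frac{\E\Xi}{p\ell}\le\frac{C_\theta\log\ell}{\sqrt\ell}.
\]
Finally, the differences within a chain are exchangeable under the Gibbs law. The last bound, applied to $|\theta|$, shows that the average of $\E|\theta(\nabla_e\zeta)|$ over the last links of the chains is at most $C_\theta$. Restoring those links changes the expression in the lemma by at most $C_\theta/\ell$.

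\begin{thebibliography}{99}
\bibitem{ANS} D. Alistarh, G. Nadiradze and A. Sabour. Dynamic averaging load balancing on cycles. arXiv:2003.09297, 2020.
\bibitem{ABKU} Y. Azar, A. Z. Broder, A. R. Karlin and E. Upfal. Balanced allocations. \emph{SIAM J. Comput.} 29 (1999), 180--200.
\bibitem{BF} N. Bansal and O. Feldheim. The power of two choices in graphical allocation. \emph{Proc. STOC}, 2022. arXiv:2106.06051.
\bibitem{Bri} L. Brillouin. Can the rectifier become a thermodynamical demon? \emph{Phys. Rev.} 78 (1950), 627--628.
\bibitem{FS} T. Funaki and H. Spohn. Motion by mean curvature from the Ginzburg--Landau $\nabla\phi$ interface model. \emph{Comm. Math. Phys.} 185 (1997), 1--36.
\bibitem{Graham} C. Graham. Chaoticity on path space for a queueing network with selection of the shortest queue among several. \emph{J. Appl. Probab.} 37 (2000), 198--211.
\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43 (2006), 439--561.
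\bibitem{Jen} G. Jennings. Discrete shocks. \emph{Comm. Pure Appl. Math.} 27 (1974), 25--37.
\bibitem{KP} K. Kenthapadi and R. Panigrahy. Balanced allocation on graphs. \emph{Proc. SODA}, 2006. arXiv:cs/0510086.
\bibitem{Kr} D. Kraizberg. Dynamic averaging on regular graphs. arXiv:2607.00966, 2026.
\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{Mitz} M. Mitzenmacher. The power of two choices in randomized load balancing. \emph{IEEE Trans. Parallel Distrib. Syst.} 12 (2001), 1094--1104.
\bibitem{Ok1} O. Okechukwu. Local decisions, diffusive influence, and lower bounds for graphical balanced allocation. arXiv:2609.38726, 2026.
\bibitem{Ok2} O. Okechukwu. Sharper bounds for graphical two-choice allocation. arXiv:2611.01369, 2026.
\bibitem{PTW} Y. Peres, K. Talwar and U. Wieder. Graphical balanced allocations and the $(1+\beta)$-choice process. \emph{Random Structures Algorithms} 47 (2015), 760--775.
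\bibitem{Pet} V. V. Petrov. \emph{Sums of Independent Random Variables}. Springer, 1975.
\bibitem{VDK} N. D. Vvedenskaya, R. L. Dobrushin and F. I. Karpelevich. Queueing system with selection of the shortest of two queues: an asymptotic approach. \emph{Probl. Inf. Transm.} 32 (1996).
\bibitem{XH} J. Xu and B. Hajek. The supermarket game. arXiv:1202.2089, 2012.
\end{thebibliography}
\end{document}
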